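# Key Generation Rates, Exponents and Second-Order Coding Rates of Privacy Amplification with Bounded Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory privacy amplification needs. A hash function reads $n$ i.i.d. symbols once, keeps $S$ nats of state, and writes a key that must be secret from an adversary with classical or quantum side information. Above a critical rate, the longest key with leakage $\varepsilon$ is asymptotically the minimum, over integers $k\ge1$, of $(k-1)S$ plus the longest key that unrestricted hashing gives at leakage $\varepsilon^k$. The converse covers all finite-state machines, and a linear convolutional hash attains it. It follows that the conditional Rényi entropy of order $1+\beta$ is the optimal key rate at leakage $e^{-\beta S}$, and we obtain the secrecy exponent as a function of rate and memory. For negligible, subexponentially small leakage, the optimal finite-length key is attainable exactly when the memory is at least $\sqrt2-1$ times the finite-length backoff. For fixed leakage and classical sources, the second-order rate is given by a Brownian drawdown problem.

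**Index Terms.** Privacy amplification, streaming algorithms, conditional Rényi entropies, secrecy exponents, second-order coding rates, quantum side information.

## I. Introduction

Let $A^n$ be a memoryless source, and let an adversary hold a correlated system $E^n$. Privacy amplification [1] hashes $A^n$ to a key that is nearly uniform and nearly independent of $E^n$. Hayashi and Tan [2] determined the rates and the high-rate exponents of this task under Rényi security criteria, and studied its second-order terms. Their analysis, like its successors, puts no limit on the memory of the hash function. This paper solves the problem when the memory is limited.

### A. Motivations

The key that can be extracted at leakage $\varepsilon$ falls short of $nH(A|E)$ by a backoff of order $\sqrt{n\log(1/\varepsilon)}$. This pushes quantum key distribution and random number generation toward very long blocks. A matrix hash evaluated in one pass must then hold the whole key until the block ends. Shorter blocks save memory, but each pays its own backoff. We ask whether this conflict is inherent.

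A second question comes from [2], where the optimal key rate drops from $H(A|E)$ to a Rényi entropy when security is measured by a Rényi divergence of order above one. We will see that the same rates are forced under the ordinary relative entropy criterion once the memory is bounded.

### B. Main Contributions

Let $M^*(n,S,\varepsilon)$ be the largest key size with memory $S$ and leakage $\varepsilon$. Our results are precise forms of the law

$$\log M^*(n,S,\varepsilon)\approx\min_{k\ge1}\big\{\log M^*(n,\infty,\varepsilon^k)+(k-1)S\big\}.\tag{1}$$

To see why, cut the stream into $k$ windows. A window can emit no more than its own entropy plus the $S$ nats that it inherits. Moreover, $k$ windows at leakage $\varepsilon$ yield as much as the whole stream at leakage $\varepsilon^k$. We prove that these cuts are the only obstruction.

1. For streams much longer than the memory, we find the optimal key rate (Theorem 1). Its direct part extends to sources that are not i.i.d. (Proposition 1).
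2. For memory proportional to $n$, we find the secrecy exponent and the least memory that preserves the unrestricted exponent (Theorem 2 and Corollary 1).
3. We find the backoff when $\log n\ll\log(1/\varepsilon)\ll n$, also in trace distance (Theorem 3), and when $\varepsilon$ is fixed (Theorem 4). Memory of order $\sqrt{n\log(1/\varepsilon)}$ is necessary and sufficient for the unrestricted optimum.

We do not determine the exponent below the critical rate, where the known bounds already differ for unlimited memory.

### C. Related Works

The term $k=1$ in (1) is known. See [2], [3] for classical side information, [4], [5] for quantum exponents, and [6] for moderate deviations. Recent refinements [7], [8], [9] also concern unrestricted hashing. Our use of pinching follows [4], [5].

For sources known only through their min-entropy, a one-pass extractor needs memory comparable to its output [10]. Streaming generation of fair bits without an adversary is studied in [11]. The stream schemes of [12], [13] mask the source with a precomputed string and do not address the optimal use of memory.

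Our closest models come from coding theory. Theorem 1 is a secrecy counterpart of the convolutional coding exponent of Viterbi [14] and Forney [15]. Cutting a trellis into sections is the idea behind the state complexity bound of Lafourcade and Vardy [16]. Lemma 3 combines the Hermitian smoothing of Regula and Tomamichel [7] with dual universal hashing [17].

### D. Paper Organization

Section II fixes the model. Sections III–V state the results. Section VI gives the one-shot bounds, and Section VII derives the theorems from them. Section VIII concludes. The one-shot bounds are proved in the appendices.

## II. Preliminaries and Information Measures

### A. Rényi Information Quantities

Logarithms are natural. The source is $\rho_{AE}=\sum_{a\in\mathcal A}|a\rangle\langle a|\otimes\rho_a$, where $\mathcal A$ is finite, $\rho_a\ge0$ acts on $\mathbb C^d$, and $\rho_E=\sum_a\rho_a>0$. It is *classical* if all $\rho_a$ are diagonal. For a string $a$, the operator $\rho_a$ is the tensor product over its letters.

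We use the sandwiched Rényi divergence

$$D_\alpha(\rho\|\omega)=\frac1{\alpha-1}\log\operatorname{Tr}\Big(\omega^{\frac{1-\alpha}{2\alpha}}\rho\,\omega^{\frac{1-\alpha}{2\alpha}}\Big)^\alpha ,$$

with $D_1$ the relative entropy. It is additive, nondecreasing in $\alpha$, and satisfies data processing for $\alpha\ge1/2$ [18]. For commuting operators it is the usual Rényi divergence. Put

$$H_{1+t}=-D_{1+t}(\rho_{AE}\|I_A\otimes\rho_E),\qquad H=H_1,\qquad\Lambda(t)=-tH_{1+t},$$

$$\hat R_t=-\Lambda'(t),\qquad\Gamma(t)=t(H_{1+t}-\hat R_t),\qquad V=\Lambda''(0).$$

The function $\Lambda$ is analytic and convex, and $V$ is the conditional varentropy. We assume $V>0$. Then $H_2>0$, and $\Gamma$ is strictly increasing on $[0,\infty)$. As $t\to0$,

$$\hat R_t=H-Vt+O(t^2),\qquad\Gamma(t)=\tfrac12Vt^2+O(t^3).\tag{2}$$

Let $\mathcal P$ be the pinching onto the eigenspaces of $\rho_E^{\otimes\ell}$. There are at most $v_\ell=(\ell+1)^d$ of them, and $Y\le v_\ell\mathcal P(Y)$ for every $Y\ge0$ [18]. For $a\in\mathcal A^\ell$, diagonalize $\mathcal P(\rho_a)$ and $\rho_E^{\otimes\ell}$ together, with eigenvalues $p(a,i)$ and $q(a,i)$. Let $\Theta_\ell$ be the value of $\log(p/q)$ at a pair $(a,i)$ drawn from $p$. The pinching inequality and data processing give, for $t\ge0$,

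$$\ell\Lambda(t)-(1+t)\log v_\ell\le\log\mathbb E\,e^{t\Theta_\ell}\le\ell\Lambda(t).\tag{3}$$

For a classical source, $\Theta_\ell=\log P(A^\ell|E^\ell)$.

### B. Streaming Hash Functions and Security Criteria

**Definition 1.** A *streaming hash function with memory $S$* has a public seed $X$ independent of the source, a set of at most $e^S$ states, and a fixed initial state $U_0$. At step $i$ it computes

$$(U_i,Z_i)=f_{X,i}(U_{i-1},A_i),\qquad Z_i\in\{1,\dots,M_i\}.$$

The maps $f_{X,i}$ are arbitrary, and the integers $M_i\ge1$ are fixed in advance. The key is $Z=(Z_1,\dots,Z_n)$, of size $M=\prod_iM_i$.

The seed is read-only and is not counted as memory. When $S\ge n\log|\mathcal A|$, every hash function is of this form.

Let $\pi_Z$ be the uniform distribution. As in [2], [5], leakage is measured by

$$C_\alpha=D_\alpha(\rho_{ZE^nX}\|\pi_Z\otimes\rho_{E^nX}),\qquad\alpha\in[1/2,2].$$

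We also use $C_{\rm tr}=\frac12\|\rho_{ZE^nX}-\pi_Z\otimes\rho_{E^nX}\|_1$. Put $s=\max\{\alpha-1,0\}$, and $s=0$ for $C_{\rm tr}$.

For a given criterion, $M^*(n,S,\varepsilon)$ is the largest key size with leakage at most $\varepsilon$. Likewise, $C^*(n,S,m)$ is the infimum of the leakage subject to $\log M\ge m$.

### C. The Unrestricted Key Length

For $\ell\ge0$ and $\lambda>0$, define

$$G(\ell,\lambda)=\max_{t\in[s,1],\,t>0}\Big\{\ell H_{1+t}-\frac\lambda t\Big\}.\tag{4}$$

This is the key length that universal hashing guarantees, to leading order, from $\ell$ symbols at leakage $e^{-\lambda}$.

The derivative of the objective is $(\lambda-\ell\Gamma(t))/t^2$. So the maximizer $t(\ell,\lambda)$ is the solution of $\ell\Gamma(t)=\lambda$, clipped to $[s,1]$. Being a maximum of linear functions, $G$ is convex, positively homogeneous and subadditive. Its slope in $\ell$ lies in $[H_2,H]$, and its slope in $\lambda$ is $-1/t(\ell,\lambda)$.

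For $S\ge\lambda$, the precise form of the right side of (1) is

$$F(n,S,\lambda)=\min_{k\ge1}\{G(n,k\lambda)+(k-1)S\}.\tag{5}$$

The minimum exists because $G(n,k\lambda)=nH_2-k\lambda$ for large $k$.

## III. Optimal Key Generation Rates

**Theorem 1 (Key rates).** Let $\alpha\in[1/2,2]$ and $\beta\in(0,1)$. Suppose $S_n/\log n\to\infty$ and $S_n/n\to0$. Under the criterion $C_\alpha$,

$$\lim_{n\to\infty}\frac1n\log M^*(n,S_n,e^{-\beta S_n})=H_{1+\max\{s,\beta\}}.$$

Thus, under the relative entropy criterion, the order of the Rényi entropy measures the secrecy obtained per nat of memory.

The direct part does not require independence. Below, $H_{1+s}(\cdot|\cdot)$ is defined like $H_{1+s}$ for the indicated systems.

**Proposition 1 (Sources with memory).** Let $\rho_{A^nE^n}$ be any state that is classical on $A^n$, and let $s\in(0,1]$ and $h>0$. Suppose that for every $i$ and every function $W$ of $A^{i-1}$,

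$$H_{1+s}(W|E^i)\ge H_{1+s}(W|E^{i-1}),\qquad H_{1+s}(WA_i|E^i)\ge H_{1+s}(W|E^{i-1})+h.$$

Then for every $S>0$ there is a streaming hash function with memory $S+1$, key length at least $nh-S-2$, and $C_{1+s}\le2n^2e^{-sS}/s$.

These hypotheses are the Markov condition and the chain rule on which entropy accumulation [19] rests. The proof is in Appendix F.

## IV. Exponential Behavior of the Security Measures

For every real $R$, let $E_r(R)=\max_{t\in[s,1]}t(H_{1+t}-R)$. For $\hat R_1<R<H_{1+s}$, this is the exponent of unrestricted hashing [2], [5]. For $\mu>0$,

$$G(1,\mu)\ge R\iff E_r(R)\ge\mu,\tag{6}$$

and the same holds with both inequalities strict.

**Theorem 2 (Exponents).** Let $\alpha\in[1/2,2]$, $0<R<H_{1+s}$ and $\sigma>0$. Define

$$E(R,\sigma)=\inf_{k\ge1}\frac1kE_r\big(R-(k-1)\sigma\big).$$

Then

$$\liminf_{n\to\infty}-\frac1n\log C^*_\alpha(n,n\sigma,nR)\ge E(R,\sigma).$$

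For every $k$ with $R-(k-1)\sigma>\hat R_1$, the corresponding upper limit is at most $\frac1kE_r(R-(k-1)\sigma)$. In particular, the exponent equals $E(R,\sigma)$ whenever such a $k$ attains the infimum.

For each $\sigma$, the last condition holds on an interval of rates below $H_{1+s}$. Indeed, as $R\uparrow H_{1+s}$, the term $k=1$ vanishes and the other terms stay bounded away from zero.

**Corollary 1.** Let $E=E_r(R)$, and suppose $0<2E<\Gamma(1)$. Memory $n\sigma$ attains the unrestricted exponent $E$ if and only if

$$\sigma\ge R-G(1,2E).$$

*Proof.* By (6), $R=G(1,E)$. If the inequality holds, convexity of $k\mapsto G(1,kE)$ gives $G(1,kE)\ge R-(k-1)\sigma$ for all $k$. Hence $E(R,\sigma)=E$. If it fails, then $R-\sigma>G(1,2E)>G(1,\Gamma(1))=\hat R_1$. The converse with $k=2$ then gives an exponent below $E$. ∎

## V. Second-Order Asymptotics

### A. Negligible Leakage

**Theorem 3 (Backoff).** Use $C_{\rm tr}$, or $C_\alpha$ with $\alpha\in[1/2,1]$. Suppose $\lambda_n/\log n\to\infty$, $\lambda_n/n\to0$ and $S_n/\lambda_n\to\infty$. Put $B_n=\sqrt{2Vn\lambda_n}$. Then

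$$nH-\log M^*(n,S_n,e^{-\lambda_n})=(1+o(1))\max_{k\ge1}\big\{\sqrt k\,B_n-(k-1)S_n\big\}.\tag{7}$$

The unrestricted backoff is $B_n$. The maximum in (7) equals $B_n$ exactly when $S_n\ge B_n/(\sqrt k+1)$ for all $k\ge2$. Hence the unrestricted backoff is attained if and only if

$$\liminf_{n\to\infty}\frac{S_n}{B_n}\ge\sqrt2-1.$$

This constant does not depend on the source.

When $S_n\ll B_n$, the loss per symbol is asymptotic to $V\lambda_n/(2S_n)$. Separate hashing of blocks of length $\Theta(S_n)$ loses order $\sqrt{\lambda_n/S_n}$ per symbol. Carrying the state across blocks therefore squares the loss.

### B. Fixed Leakage

Let $\mathsf W$ be Brownian motion on $[0,1]$ with $\operatorname{Var}\mathsf W_1=V$. For a path $Q$, its drawdown is $\operatorname{dd}(Q)=\max_{u\le v}(Q_u-Q_v)$. Define

$$\Pi(L,\sigma)=\sup_{y\in C[0,1],\ y(1)=L}\Pr\{\min(\mathsf W-y)\ge0,\ \operatorname{dd}(\mathsf W-y)\le\sigma\}.$$

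Here $y$ is the output schedule, and $\mathsf W-y$ is the entropy that has been read but not yet spent.

**Theorem 4 (Second-order rate).** For a classical source, $L\in\mathbb R$ and $\sigma>0$,

$$\lim_{n\to\infty}C^*_{\rm tr}\big(n,\sigma\sqrt n,\,nH+L\sqrt n\big)=1-\Pi(L,\sigma).$$

Moreover, $\Pi(L,\sigma)<\Pr\{\mathsf W_1\ge L\}$ for every finite $\sigma$, and the two sides agree in the limit $\sigma\to\infty$.

So at fixed leakage, the usual Gaussian approximation is attained if and only if $S_n/\sqrt n\to\infty$.

## VI. One-Shot Bounds

Constants $c_0,c_1,\dots$ depend only on the source and the criterion.

### A. One-Shot Bounds for the Direct Parts

**Definition 2 (Convolutional hash).** Encode the letters injectively as binary strings of equal length. Cut $a\in\mathcal A^n$ into consecutive blocks $a^{(1)},\dots,a^{(J)}$ of lengths $b_1,\dots,b_J$. Fix integers $\kappa,m_1,\dots,m_J\ge0$. Starting from $u_0=0$, compute

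$$(u_j,z_j)=T_j\,(u_{j-1},a^{(j)})\in\mathbb F_2^\kappa\times\mathbb F_2^{m_j}.$$

The $T_j$ are independent, uniformly random binary matrices. Toeplitz matrices work equally well. The key is $(z_1,\dots,z_J)$.

The product can be accumulated letter by letter, so the memory is $(\kappa+\max_jm_j)\log2$.

A *window* $w$ is a nonempty interval of block indices. Put

$$\ell_w=\sum_{j\in w}b_j,\qquad v_w=\prod_{j\in w}v_{b_j},\qquad c_w=2^{\sum_{j\in w}m_j-\kappa\mathbf 1\{1\notin w\}}.$$

**Lemma 1.** For $s\in(0,1]$, the convolutional hash satisfies

$$C_{1+s}\le\frac1s\sum_w\min_{t\in[s,1]}(v_wc_w)^te^{\ell_w\Lambda(t)}.$$

Each window has its own parameter $t$. This freedom is what produces the integer minimum in (1).

**Lemma 2.** Let $n\ge2$ and $1\le\lambda\le S$. Let $b\ge1$ be an integer with $\eta_b:=(\log v_b)/b\le H_2$. There is a convolutional hash with memory at most $S+bH+2$ such that

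$$\log M\ge F(n,S,\lambda)-n\eta_b-1,\qquad C_\alpha\le n^{c_0}e^{-\lambda}.$$

**Lemma 3.** Suppose a streaming hash function outputs $m$ bits with $C_1\le\varepsilon<1$, and that $r:=\lceil\log_2(1/\varepsilon)\rceil\le m$. With $r$ more bits of memory, one can output $m-r$ bits with $C_{\rm tr}\le2\varepsilon$.

### B. One-Shot Bounds for the Converse Parts

Fix any streaming hash function with memory $S$. Write $C$ for either criterion. The *load* of an interval of steps is $\gamma=\sum_i\log M_i-S$, summed over the interval. If the interval starts at step 1, the term $-S$ is omitted.

**Lemma 4.** An interval of length $\ell$ and load $\gamma$ forces

$$C\ge\log\Big(1+c_1\,\mathbb E\big[e^{s(\Theta_\ell+\gamma)}\mathbf 1\{\Theta_\ell+\gamma\ge3\}\big]\Big).$$

**Lemma 5.** Let $1\le k\le n$, $\ell=\lceil n/k\rceil$ and $\Delta=\sqrt{\ell\log(\ell+1)}$. Suppose $0<\lambda\le\ell\Gamma(1)$ and $t:=t(\ell,\lambda)\ge\Delta/\ell$. If

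$$C\le\exp\{-\lambda-c_2(t\Delta+\log(\ell+1))\},$$

then

$$\log M\le G(n,k\lambda)+(k-1)S+c_2k\Delta.$$

For classical sources we also need a pair of bounds that agree at fixed leakage. A subscript restricts a string to a window or an interval.

**Lemma 6.** Let the source be classical. The convolutional hash satisfies

$$C_{\rm tr}\le\Pr\{\exists w:\ c_wP(A_w|E_w)>n^{-3}\}+n^{-1/2}.$$

Every streaming hash function satisfies

$$C_{\rm tr}\ge\Pr\{\exists\text{ an interval }I:\ e^{\gamma_I}P(A_I|E_I)>n^3\}-n^{-1},$$

where $\gamma_I$ is the load of $I$.

## VII. Proofs of the Asymptotic Results

### A. Proof of Theorem 1

*Direct part.* Apply Lemma 2 with

$$b=\lceil\sqrt{S_n}\rceil,\qquad S=S_n-bH-2,\qquad\lambda=\beta S_n+c_0\log n.$$

Then $\eta_b\to0$ and $\lambda/S\to\beta<1$. Choosing $t=\max\{s,\lambda/S\}$ in (4) shows that every term in (5) is at least $nH_{1+t}-S$. This gives the stated rate.

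*Converse part.* Fix $0<\beta'<\beta$ and $x>\beta'/\Gamma(1)$. Apply Lemma 5 with $\lambda=\beta'S_n$ and $k=\lceil n/(xS_n)\rceil$. Then $\ell\sim xS_n$, the parameter $t$ is bounded away from zero, and $\Delta=o(S_n)$. The hypotheses therefore hold for large $n$, and the upper limit of the rate is at most

$$G(1,\beta'/x)+1/x.$$

If $\beta>s$, take $\beta'\in(s,\beta)$ and $x=\beta'/\Gamma(\beta')$. The bound becomes $H_{1+\beta'}$, and we let $\beta'\uparrow\beta$. If $\beta\le s$, use $G(1,\cdot)\le H_{1+s}$ and let $x\to\infty$. ∎

### B. Proof of Theorem 2

*Direct part.* Let $0<\mu<E(R,\sigma)$. The terms defining $E(R,\sigma)$ tend to $\sigma$ as $k\to\infty$, so $\mu<\sigma$. By (6), $G(1,k\mu)+(k-1)\sigma>R$ for every $k$. Hence $F(1,\sigma,\mu)>R$.

Only finitely many $k$ matter in (5) for memory values near $\sigma$. So $F(1,\sigma',\mu)>R$ for some $\sigma'\in(\mu,\sigma)$. Lemma 2, with $S=n\sigma'$, $\lambda=n\mu$ and $b=\lceil\sqrt n\rceil$, gives rate at least $R$ and exponent at least $\mu$.

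*Converse part.* Let $R_k=R-(k-1)\sigma>\hat R_1$, so that $E_r(R_k)<\Gamma(1)$. Suppose that along a subsequence the exponent exceeds $E_r(R_k)/k$ by a fixed amount. Choose $\mu$ below that exponent with

$$E_r(R_k)<k\mu<\Gamma(1).$$

Lemma 5 with $\lambda=n\mu$ gives $R\le G(1,k\mu)+(k-1)\sigma$. But (6) gives $G(1,k\mu)<R_k$, a contradiction. ∎

### C. Proof of Theorem 3

Drop the index $n$, and let $D$ be the maximum in (7). We may assume $S\le B$. Indeed, for larger $S$ the maximum is attained at $k=1$, where the converse does not involve $S$, and extra memory cannot hurt the direct part.

The real maximizer in (7) is $B^2/(4S^2)$. Rounding it up shows that

$$B^2/(4S)\le D\le2B^2/S.$$

In particular, $D=o(n)$. For every $k=O(B^2/S^2)$, including an integer maximizer, we have

$$k\lambda/n\to0,\qquad\sqrt kB+kS=O(D).\tag{8}$$

By (2), whenever $\mu/n\to0$,

$$t(n,\mu)\sim\sqrt{2\mu/(Vn)},\qquad G(n,\mu)=nH-(1+o(1))\sqrt{2Vn\mu}.\tag{9}$$

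*Direct part.* Put $b=\lceil S\sqrt{(\log n)/\lambda}\rceil$. Then $b=o(S)$, and

$$n\eta_b=O\big(n\sqrt{\lambda\log n}/S\big)=o(D).$$

Apply Lemma 2 with $\lambda'=\lambda+c_0\log n+\log2$ and $S'=S-bH-\lambda-4$. These are asymptotic to $\lambda$ and $S$.

The function $k\mapsto G(n,k\lambda')+kS'$ is convex. Its derivative is nonnegative once $k\lambda'/n\ge\Gamma(\lambda'/S')$. So a minimizer in (5) satisfies $k=O(B^2/S^2)$. By (8) and (9),

$$nH-F(n,S',\lambda')\le D+o(D).$$

This settles $C_\alpha$. For $C_{\rm tr}$, take $\alpha=1$ and apply Lemma 3 with $\varepsilon=e^{-\lambda}/2$. It costs at most $\lambda+2=o(D)$ nats of key, and its memory was reserved in $S'$.

*Converse part.* Take a maximizing $k$ in (7), fix $\delta\in(0,1)$, and apply Lemma 5 with $(1-\delta)\lambda$ in place of $\lambda$. By (8) and (9), $t$ has order $\sqrt{\lambda/\ell}$. Hence

$$t\gg\Delta/\ell,\qquad t\Delta=O(\sqrt{\lambda\log n})=o(\lambda),$$

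so the hypotheses hold. Also $k\Delta=O(\sqrt{kn\log n})=o(D)$. Therefore

$$nH-\log M\ge\sqrt{(1-\delta)k}\,B-(k-1)S-o(D)\ge(1-O(\delta)-o(1))D.$$

Let $\delta\downarrow0$. ∎

### D. Proof of Theorem 4

The constraints defining $\Pi$ are jointly convex in $(\mathsf W,y,\sigma)$, and Wiener measure is log-concave [20]. Hence $\Pi$ is log-concave. It is positive, because $\mathsf W$ stays near any line through the origin with positive probability. So $\Pi$ is continuous on $\mathbb R\times(0,\infty)$. Shifting $y$ shows that it is nonincreasing in $L$.

Let $\Xi_i=-\log P(A^i|E^i)-iH$. By Donsker's theorem, the polygonal path with values $\Xi_i/\sqrt n$ at $i/n$ converges in law to $\mathsf W$.

*Direct part.* Fix a small $\delta>0$. Take $y$ whose event has positive probability and attains $\Pi(L+2\delta,\sigma-3\delta)$ to within $\delta$. Take a Lipschitz function $\tilde y$ within $\delta/2$ of $y-\delta$. Then $\tilde y(0)<0$ and $\tilde y(1)>L$. The event for $y$ lies in the open set

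$$\{\min(\mathsf W-\tilde y)>\delta/4,\ \operatorname{dd}(\mathsf W-\tilde y)<\sigma-\delta\}.\tag{10}$$

For large $n$, the sequence $g_i=iH+\sqrt n\,\tilde y(i/n)$ has increments in $[0,H+1]$. End the first block at the first $i$ with $g_i\ge0$, and use single letters afterwards. Arrange that $\lfloor g_i/\log2\rfloor$ bits have been output at each block end $i$. Take $\kappa\log2=\sigma\sqrt n-O(1)$, so that the memory constraint holds.

Put $Q_i=\Xi_i-\sqrt n\,\tilde y(i/n)$. For a window covering the letters in $(u,v]$,

$$\log\big(c_wP(A_w|E_w)\big)\le\begin{cases}-Q_v,&u=0,\\Q_u-Q_v-\sigma\sqrt n+O(1),&u>0.\end{cases}$$

When the rescaled walk lies in (10), all these quantities are below $-3\log n$. Lemma 6 and the portmanteau theorem bound the upper limit of the leakage by $1-\Pi(L+2\delta,\sigma-3\delta)+\delta$.

*Converse part.* Given a streaming hash function, let $y_n$ be the polygonal path with

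$$y_n(i/n)=n^{-1/2}\Big(\sum_{j\le i}\log M_j-iH\Big).$$

Then $y_n(1)\ge L$. Suppose no interval triggers the event in the second bound of Lemma 6. Then the rescaled walk minus $y_n$ has minimum at least $-o(1)$ and drawdown at most $\sigma+o(1)$.

For large $n$, couple the rescaled walk to within $\delta$ of $\mathsf W$ with probability at least $1-\delta$. Using the schedule $y_n-2\delta$, we obtain, uniformly over hash functions,

$$1-C_{\rm tr}\le\Pi(L-2\delta,\sigma+3\delta)+\delta+1/n.$$

Letting $\delta\downarrow0$ in both parts proves the limit.

*Comparison with unlimited memory.* The event defining $\Pi$ implies $\mathsf W_1\ge L$. If $y(1/2)\ge L/2$, it excludes $\mathsf W_{1/2}<L/2$. Otherwise it excludes $\mathsf W_1-\mathsf W_{1/2}<L/2-\sigma$. Either exclusion removes a fixed positive probability from $\{\mathsf W_1\ge L\}$.

For the limit $\sigma\to\infty$, let $y$ equal $-c$ on $[0,1-\delta]$ and rise linearly to $L$. Let $\sigma\to\infty$, then $\delta\to0$, then $c\to\infty$. ∎

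## VIII. Conclusion

### A. Summary

The law (1) describes the cost of bounded memory in privacy amplification. It makes the conditional Rényi entropies the key rates of finite-state hashing, determines the secrecy exponent at high rates, and shows that the optimal finite-length key needs only square-root memory.

### B. Future Research Directions

1. The exponent remains open when the minimizing cut falls below the critical rate. The exact exponent in trace distance is also not obtained here.
2. Theorem 4 is proved only for classical side information.
3. The converse uses the fact that the data are read once. Several passes, or limits on the seed length, lead to different tradeoffs.

## Appendix A: Proof of Lemma 1

*Collisions.* Run the hash $f$ on inputs $a$ and $a'$. Call step $j$ *idle* if $(u_{j-1},a^{(j)})=(u'_{j-1},a'^{(j)})$. At any other step, the difference of the pairs $(u_j,z_j)$ is uniform given the earlier matrices.

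Fix a set $I\subseteq\{1,\dots,J\}$. Suppose that the keys agree and that $I$ is the set of idle steps. Then each $j\notin I$ must have $z_j=z_j'$, and also $u_j=u_j'$ if $j+1\in I$. Multiplying these conditional probabilities gives

$$M\Pr\{f(a)=f(a')\}\le\sum_I\mathbf 1\{a^{(j)}=a'^{(j)}\ \forall j\in I\}\prod_{w\in\operatorname{runs}(I)}c_w,\tag{11}$$

where $\operatorname{runs}(I)$ is the set of maximal intervals of $I$.

*Reduction to independent random variables.* Let $\omega=\rho_E^{\otimes n}$ and $Y_a=\omega^{-s/(2+2s)}\rho_a\,\omega^{-s/(2+2s)}$. Operator concavity of $x^s$ gives

$$e^{sC_{1+s}}=\mathbb E\sum_a\operatorname{Tr}Y_a\Big(M\sum_{a':f(a')=f(a)}Y_{a'}\Big)^s\le\sum_a\operatorname{Tr}Y_a\Big(\sum_{a'}M\Pr\{f(a)=f(a')\}Y_{a'}\Big)^s.$$

Insert (11), using operator monotonicity of $x^s$. The term indexed by $I$ is a tensor product over blocks. Its factor is $Y_{a^{(j)}}$ for $j\in I$, and $(\rho_E^{\otimes b_j})^{1/(1+s)}$ for $j\notin I$.

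Bound each factor of the first kind by $v_{b_j}\mathcal P(Y_{a^{(j)}})$. The resulting operator is invariant under blockwise pinching, so the outer $Y_a$ may be pinched as well. For fixed $a$, all operators now commute. Evaluating the trace gives

$$e^{sC_{1+s}}\le\mathbb E\Big(\sum_I\prod_{w\in\operatorname{runs}(I)}\xi_w\Big)^s,\qquad\xi_w=v_wc_w\exp\sum_{j\in w}\Theta^{(j)}.\tag{12}$$

Here the $\Theta^{(j)}$ are independent, and $\Theta^{(j)}$ has the law of $\Theta_{b_j}$.

*Separation of the windows.* Write $\xi_w=\xi_w^++\xi_w^-$, where $\xi_w^+=\xi_w\mathbf 1\{\xi_w>1\}$. The sum in (12) is at most

$$\sum_{\mathcal F}N_{\mathcal F}\prod_{w\in\mathcal F}\xi_w^+.$$

Here $\mathcal F$ ranges over families of disjoint windows. The factor $N_{\mathcal F}$ is the sum of $\prod_w\xi_w^-$ over families of disjoint windows that avoid $\mathcal F$. Empty families are included in both sums.

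The variable $N_{\mathcal F}\ge1$ is independent of the windows in $\mathcal F$, and

$$\mathbb EN_{\mathcal F}^s\le\mathbb EN_{\mathcal F}\le\prod_w(1+\mathbb E\xi_w^-).$$

Subadditivity of $x^s$ now gives

$$e^{sC_{1+s}}\le\prod_w\big(1+\mathbb E(\xi_w^+)^s\big)\big(1+\mathbb E\xi_w^-\big).$$

Finally, $(\xi^+)^s+\xi^-\le\xi^t$ for every $t\in[s,1]$. Take logarithms and apply (3). ∎

## Appendix B: Proof of Lemma 2

Abbreviate $F(v)=F(v,S,\lambda)$. Taking $k=1$ in (5), and using subadditivity of $G$, gives

$$F(v)\le G(v,\lambda),\qquad F(v)-F(u)\le G(v-u,\lambda)+S\quad(u\le v).\tag{13}$$

The function $g(v)=F(v)-\eta_bv$ is nondecreasing and $H$-Lipschitz, with $g(0)=-\lambda$. If $g(n)<0$, the empty key suffices.

Otherwise, end the first block at the first integer $v$ with $g(v)\ge0$. Continue with blocks of length $b$, the last possibly shorter. Arrange that $\lfloor g(v)/\log2\rfloor$ bits have been output at each block end $v$, and take $\kappa=\lceil S/\log2\rceil$. The key length and memory are then as claimed.

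By (13), every window satisfies

$$\log c_w\le G(\ell_w,\lambda)-\eta_b\ell_w+\log2.$$

Treating the first and last blocks separately gives

$$\log v_w\le\eta_b\ell_w+2d\log(n+1).$$

With $t=t(\ell_w,\lambda)$, each term in Lemma 1 is therefore at most $2(n+1)^{2d}e^{-\lambda}$. There are at most $n^2$ windows, which proves the claim for $\alpha>1$.

For $\alpha\le1$, (2) and $\lambda\ge1$ show that all the maximizers are at least $s'=c/\sqrt n$, for a constant $c>0$. Apply Lemma 1 with $s'$ and use $C_\alpha\le C_{1+s'}$. ∎

## Appendix C: Proof of Lemma 3

Write $K=E^nX$, $\omega=\pi_Z\otimes\rho_K$ and $W=\rho_{ZK}-\omega$. Consider Hermitian operators $T=\sum_z|z\rangle\langle z|\otimes T_z$ with $\|T\|_\infty\le1$. Measure $T$ and apply the Donsker–Varadhan inequality. Since $e^x\le1+x+x^2$ on $[-1,1]$,

$$\operatorname{Tr}\rho_{ZK}T\le\varepsilon+\log\operatorname{Tr}\omega e^T\le\varepsilon+\operatorname{Tr}\omega T+\operatorname{Tr}\omega T^2.$$

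Thus $\operatorname{Tr}WT-\operatorname{Tr}\omega T^2\le\varepsilon$.

Let $T$ maximize the left side, and put $W_1=W-\omega T-T\omega$. First-order optimality gives $\|W_1\|_1=\operatorname{Tr}W_1T$. Hence

$$\|W_1\|_1+\operatorname{Tr}\omega T^2\le\varepsilon.\tag{14}$$

Store the first $r$ key bits $Z'$. For the remaining bits $Z''$, output $Y=Z''+NZ'$, where $N$ is a public, uniformly random binary matrix. A nontrivial character of $Z$ factors through $Y$ with probability at most $2^{-r}$.

Let $\bar T$ be the mean of all $T_z$. Let $\bar T_y$ be their mean over the fiber of $y$, minus $\bar T$. Parseval's identity and (14) give, for uniform $y$,

$$\mathbb E_{N,y}\operatorname{Tr}\rho_K\bar T_y^2\le2^{-r}\varepsilon\le\varepsilon^2.$$

The image of $W$ under the map $Z\mapsto Y$ has three parts.

- The image of $W_1$ has trace norm at most $\varepsilon$.
- The term $\pi_Y\otimes(\rho_K\bar T+\bar T\rho_K)$ equals $-\pi_Y\otimes\operatorname{Tr}_ZW_1$, because $\operatorname{Tr}_ZW=0$. Its trace norm is at most $\varepsilon$.
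- The remainder has expected trace norm $\mathbb E\|\rho_K\bar T_y+\bar T_y\rho_K\|_1\le2\,\mathbb E(\operatorname{Tr}\rho_K\bar T_y^2)^{1/2}\le2\varepsilon$.

Their sum is at most $4\varepsilon$. ∎

## Appendix D: Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* Keep only the seed, the outputs in the interval, and the side information of the interval. Pinch the latter. These operations do not increase $C$, and the real and ideal states now commute.

Let $r$ be their likelihood ratio, and let $\mathbb E_0$ denote expectation under the ideal state. Then $C\ge\log(1+\mathbb E_0f(r))$, where

$$f(r)=\frac{r^\alpha-1-\alpha(r-1)}{\alpha-1}$$

for $C_\alpha$, understood as a limit at $\alpha=1$, and $f(r)=\max\{r-1,0\}$ for $C_{\rm tr}$. In each case $f\ge c\varphi$ for some $c>0$, where $\varphi(r)=\max\{r-2,0\}^{1+s}$.

Fix the seed, and let $N=\prod_iM_i$ over the interval. The incoming state $U$ is independent of the source in the interval. The operator attached to an output $z$ is the sum of $P(u)\mathcal P(\rho_a)$ over the pairs $(u,a)$ that produce $z$.

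The function $\varphi$ is convex and vanishes at zero. So Rotfel'd's inequality [21] gives $\operatorname{Tr}\varphi(\sum_iY_i)\ge\sum_i\operatorname{Tr}\varphi(Y_i)$ for positive operators $Y_i$. Apply it on each eigenspace of $\rho_E^{\otimes\ell}$. With $r_u=NP(u)e^{\Theta_\ell}$,

$$\mathbb E_0\varphi(r)\ge\sum_uP(u)\,\mathbb E\frac{\varphi(r_u)}{r_u}\ge2^{-1-s}\sum_uP(u)\,\mathbb E\big[r_u^s\mathbf 1\{r_u\ge4\}\big].$$

States with $P(u)\ge e^{-S}/2$ have total probability at least $1/2$, and for them $r_u\ge e^{\Theta_\ell+\gamma}/2$. For an initial interval, $U$ is constant and the same conclusion holds. Since $e^3>8$, averaging over the seed proves the lemma. ∎

*Proof of Lemma 5.* Let $\psi$ be the log moment generating function of $\Theta=\Theta_\ell$. Let $P_t$ be the law of $\Theta$ tilted by $e^{t\Theta}$, and put $\theta=\Delta/\ell\le t$. By Markov's inequality, (3) and Taylor's theorem,

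$$P_t\{\pm(\Theta+\ell\hat R_t)>c_3\Delta\}\le e^{\psi(t\pm\theta)-\psi(t)\pm\theta\ell\hat R_t-c_3\theta\Delta}\le\tfrac14$$

for a large constant $c_3$. Here we used $\ell\theta^2=\theta\Delta=\log(\ell+1)$. Undoing the tilt gives

$$\Pr\{|\Theta+\ell\hat R_t|\le c_3\Delta\}\ge\tfrac12e^{-\ell\Gamma(t)-c_3t\Delta-2d\log(\ell+1)}.\tag{15}$$

Because $\lambda\le\ell\Gamma(1)$, either $\ell\Gamma(t)=\lambda$, or $t=s$ and $\ell\Gamma(t)>\lambda$. In both cases

$$G(\ell,\lambda)\ge\ell\hat R_t,\qquad s\big(G(\ell,\lambda)-\ell\hat R_t\big)=\ell\Gamma(t)-\lambda.$$

Suppose that an interval of length $\ell$ has load $\gamma\ge G(\ell,\lambda)+c_3\Delta+3$. On the event in (15), we have $\Theta+\gamma\ge3$ and $s(\Theta+\gamma)\ge\ell\Gamma(t)-\lambda$. Lemma 4 then gives

$$C\ge c\,e^{-\lambda-c_3t\Delta-2d\log(\ell+1)}.$$

This contradicts the hypothesis when $c_2$ is large enough.

Pad the stream to length $k\ell$ with steps that output nothing. This leaves the leakage unchanged. Summing the load bounds over the $k$ consecutive intervals gives

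$$\log M\le kG(\ell,\lambda)+(k-1)S+k(c_3\Delta+3).$$

Finally, $kG(\ell,\lambda)=G(k\ell,k\lambda)\le G(n,k\lambda)+kH$. ∎

## Appendix E: Proof of Lemma 6

*Direct bound.* Fix $e^n$. Let $P'$ be $P(\cdot|e^n)$ restricted to strings with $c_wP(a_w|e_w)\le n^{-3}$ for all $w$. Let $\mu$ be its total mass, and let $P'_f$ be its image under the hash.

Apply (11). The term $I=\emptyset$ contributes $\mu^2$. In the other terms, bound $P'(a')$ by $P(a'|e^n)$ and use independence. This gives

$$M\,\mathbb E\|P'_f\|_2^2-\mu^2\le(1+n^{-3})^{n^2}-1\le2/n.$$

By Cauchy–Schwarz, $\mathbb E\|P'_f-\mu\pi_Z\|_1\le\sqrt{2/n}$. The removed mass adds at most $1-\mu$ to the trace distance. Average over $e^n$.

*Converse bound.* Consider the following test of the key, seed and side information. It accepts if, for some interval $I$, the observed outputs on $I$ can be produced from some incoming state and some string with $P(a_I|e_I)>n^3e^{-\gamma_I}$. For an initial interval, only $U_0$ is allowed as the incoming state.

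For each $I$, there are at most $n^{-3}\prod_{i\in I}M_i$ such pairs of a state and a string. So an ideal key is accepted with probability at most $1/n$. The real key is accepted whenever the event in the lemma occurs. ∎

## Appendix F: Proof of Proposition 1

Write $\mathsf Q(W|K)=e^{-sH_{1+s}(W|K)}$. For positive operators $Y$ and $Y'$, Ando's theorem [22] states that the singular values of $(Y+Y')^s-Y'^s$ are weakly majorized by those of $Y^s$. By von Neumann's trace inequality,

$$\operatorname{Tr}Y(Y+Y')^s\le\operatorname{Tr}Y^{1+s}+\operatorname{Tr}YY'^s.$$

Combine this with the operator concavity step of Appendix A. For classical $W,W'$ and a universal$_2$ function $g$ with $N$ values, we obtain

$$\mathbb E_g\,\mathsf Q(W,g(W')|K)\le N^{-s}\mathsf Q(W|K)+\mathsf Q(WW'|K).\tag{16}$$

Use Definition 2 with single-letter blocks and $\kappa=\lceil S/\log2\rceil$. Only the $\kappa$ state bits are kept between letters. By time $j$, output $\lfloor\max\{jh/\log2-\kappa,0\}\rfloor$ bits. Put $M_{\le j}=M_1\cdots M_j$ and

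$$\phi_j=M_{\le j}^s\mathsf Q(Z^j|E^jX),\qquad\psi_j=(2^\kappa M_{\le j})^s\mathsf Q(Z^jU_j|E^jX),\qquad\theta_j=M_j^se^{-sh}.$$

Then $\phi_0=1$ and $\psi_0=2^{\kappa s}$. The hypotheses and (16) give

$$\psi_j\le\phi_{j-1}+\theta_j\psi_{j-1},\qquad\phi_j\le\phi_{j-1}+2^{-\kappa s}\theta_j\psi_{j-1}.$$

If $M_j=1$, we also have $\phi_j\le\phi_{j-1}$.

The product of the $\theta_i$ over any interval is at most $2$. If $M_j>1$, then $\theta_1\cdots\theta_j\le2^{-\kappa s}$. For such $j$, unrolling the first recursion gives

$$\theta_j\psi_{j-1}\le2n\max_{i<j}\phi_i.$$

Hence $e^{sC_{1+s}}=\phi_n\le(1+2ne^{-sS})^n$, which proves the claim. ∎

## References

[1] C. H. Bennett, G. Brassard, C. Crépeau and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[2] M. Hayashi and V. Y. F. Tan, "Equivocations, exponents and second-order coding rates under various Rényi information measures," arXiv:1504.02536.

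[3] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[4] M. Hayashi, "Precise evaluation of leaked information with secure randomness extraction in the presence of quantum attacker," *Commun. Math. Phys.*, vol. 333, 2015.

[5] K. Li, Y. Yao and M. Hayashi, "Tight exponential analysis for smoothing the max-relative entropy and for quantum privacy amplification," arXiv:2111.01075.

[6] Y.-C. Shen, L. Gao and H.-C. Cheng, "Optimal second-order rates for quantum soft covering and privacy amplification," arXiv:2202.11590.

[7] B. Regula and M. Tomamichel, "Rethinking quantum smooth entropies: Tight one-shot analysis of quantum privacy amplification," arXiv:2603.04493.

[8] M. Berta, H.-C. Cheng and M. Tomamichel, "Second-order expansion of privacy amplification under f-divergence criteria," arXiv:2609.11794.

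[9] B. Regula and H.-C. Cheng, "Sharp one-shot bounds and optimal exponents of universal randomness extraction," arXiv:2611.33270.

[10] Z. Bar-Yossef, O. Reingold, R. Shaltiel and L. Trevisan, "Streaming computation of combinatorial objects," *Proc. IEEE Conf. Computational Complexity*, 2002.

[11] H. Zhou and J. Bruck, "Streaming algorithms for optimal generation of random bits," preprint, 2012.

[12] Y. Huang, X. Zhang and X. Ma, "Stream privacy amplification for quantum cryptography," arXiv:2111.14108.

[13] C.-Y. Luan, C.-K. Pan, X. Zhang and X. Zhang, "Stream randomness extraction against quantum side information," arXiv:2605.09556.

[14] A. J. Viterbi, "Error bounds for convolutional codes and an asymptotically optimum decoding algorithm," *IEEE Trans. Inf. Theory*, vol. 13, 1967.

[15] G. D. Forney, Jr., "Convolutional codes II. Maximum-likelihood decoding," *Inform. Control*, vol. 25, 1974.

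[16] A. Lafourcade and A. Vardy, "Lower bounds on trellis complexity of block codes," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[17] T. Tsurumaru and M. Hayashi, "Dual universality of hash functions and its applications to quantum cryptography," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[18] M. Tomamichel, *Quantum Information Processing with Finite Resources*. Springer, 2016.

[19] F. Dupuis, O. Fawzi and R. Renner, "Entropy accumulation," *Commun. Math. Phys.*, vol. 379, 2020.

[20] C. Borell, "Convex measures on locally convex spaces," *Ark. Mat.*, vol. 12, 1974.

[21] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[22] T. Ando, "Comparison of norms |||f(A)−f(B)||| and |||f(|A−B|)|||," *Math. Z.*, vol. 197, 1988.
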